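# Close packing of very long and very flat bodies on periodic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parallel copies of a convex body of aspect ratio $X$ are placed on a fixed Bravais lattice in $d$ dimensions, and their size and orientation are optimized. For every body and every lattice, we prove that the packing fraction tends to that of the densest lattice packing as $X\to\infty$ and as $X\to0$, with a power-law error. This establishes a conjecture of Ras, Schilling and Weigel. For spheroids on the simple cubic lattice, the value $\pi/\sqrt{18}$ is attained only at $X=1/2$. Asymptotically, the highest peaks miss it by the relative amounts $1/(3X)$ on the prolate side and $(X/4)^{2/3}/3$ on the oblate side. On a random three-dimensional lattice, the deficit of spheroids is shown to decay with the exact exponent $2/3$.

---

Among all lattice packings of spheres, the face-centered cubic (fcc) one is the unique densest, with packing fraction $\pi/\sqrt{18}$. This result of Gauss [1] preceded the proof of Kepler's conjecture [2] by more than a century and a half. By affine invariance it also settles the case of parallel ellipsoids on a freely chosen lattice, although ellipsoids of several orientations can do better [3].

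In a molecular crystal it is often natural to regard the lattice as given and to let only the molecules turn. Ras, Schilling and Weigel [4] introduced the corresponding packing problem and calculated the maximum packing fraction $\varphi_d(X)$ for rectangles and ellipses on the square lattice. For spheroids on the simple cubic (sc) lattice, their numerical work for $1/100\le X\le100$ found the value $\pi/\sqrt{18}$ only at $X=1/2$. They conjectured that $\varphi_3(X)\to\pi/\sqrt{18}$ for $X\to\infty$ and $X\to0$, and that general convex bodies behave in the same way.

We prove these statements and determine how fast the limit is approached. The bare limit can also be deduced from the equidistribution of large spheres in the space of lattices [5], and effective equidistribution [6] is a general source of power-law errors. Our explicit exponents come instead from an extension of the lifting construction of Refs. [7,8], which approximates a lattice of lower dimension by projections of a given one. The sharp constants for the sc lattice come from arithmetic. For random lattices we use the variance method of Ref. [9]. Jana and Kamber [10] obtained the optimal exponent in an analogous problem for Hecke points of $\mathrm{SL}_3$, assuming the generalized Ramanujan conjecture when the center is prescribed. Our center, the fcc lattice, is prescribed, but no such hypothesis will be needed.

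Let $\mathcal K\subset\mathbb R^d$, $d\ge2$, be a convex body and let $\mathcal K_X=\mathrm{diag}(1,\dots,1,X)\mathcal K$. We call $e_d$ the axis and the directions perpendicular to it horizontal. If $\mathcal K$ is a ball, $\mathcal K_X$ is a spheroid. Lattices have unit cell volume unless stated otherwise, and $Y=\max(X,1/X)$. Constants implied by $\ll$ and $O(\cdot)$ may depend on $\mathcal K$, on the fixed lattice $\Lambda$, and on an arbitrarily small $\delta>0$.

Let $\|\cdot\|$ be the norm with unit ball $\mathcal K-\mathcal K$. The largest dilate of $\mathcal K$ that packs on a lattice $L$ fills the fraction $p(L)=\mathrm{vol}(\mathcal K)\min_{x\in L\setminus 0}\|x\|^d$. The maximum of $p$ is denoted by $\varphi_{\max}$, and lattices attaining it are called optimal. Undoing the stretch, we find that the maximum packing fraction of $\mathcal K_X$ on $\Lambda$ is
$$
\varphi_d(X)=\max_{k\in \mathrm{SO}(d)}p(a_Xk\Lambda),\qquad a_X=X^{1/d}\,\mathrm{diag}(1,\dots,1,1/X).\tag{1}
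$$
We study the deficit $\Delta(X)=1-\varphi_d(X)/\varphi_{\max}\ge0$. For $\det h=1$ one has $p(hL)\ge[1-O(|h-1|)]\,p(L)$. Hence $\Delta$ is a Lipschitz function of $\log X$, and $\Delta\ll|h-1|$ whenever $a_Xk\Lambda=hL$ with $L$ optimal.

Our first result is that, *for every lattice $\Lambda$ and all $X>0$,*
$$
\Delta(X)\ll Y^{-1/(2d)}\quad\text{for every convex body},\qquad
\Delta(X)\ll Y^{-1/d}\quad\text{for spheroids}.\tag{2}
$$
It suffices to treat large $Y$. Let $X>1$ and $T=X^{1/d}$. Suppose that $L$ lies in a fixed compact set of lattices and contains $d-1$ independent horizontal vectors of length at most $\ell$, where $\ell\ge1$ and $\ell/T$ is small. We claim that there is a rotation $k$ with
$$
a_Xk\Lambda=hL,\qquad |h-1|\ll\ell/T.\tag{3}
$$

The horizontal sublattice of $L$ has a basis of vectors of length $O(\ell)$ [11]. Its cell volume is the length of a vector of the dual lattice $L^*$, and so is bounded below. The next lattice plane therefore lies at height $O(1)$, and we can complete to a basis matrix $B$ of $L$ with $|B|\ll\ell$ and $\det B=1$. Rotations about the axis commute with $a_X$, so we may assume that $B$ is upper triangular. After rotating $\Lambda$, we also have $\Lambda=M\mathbb Z^d$ with $M$ upper triangular and $\det M=1$.

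Put $N=\sum_{i<d}e_ie_{i+1}^{\mathsf T}$. The matrix $TB^{-1}NM$ is strictly upper triangular. Rounding its entries to integers and adding the identity gives $U\in\mathrm{SL}_d(\mathbb Z)$. Then
$$
g=BUM^{-1}=TN+O(\ell),\qquad g\Lambda=L,\qquad \det g=1 .
$$
Since $NN^{\mathsf T}$ is the horizontal projection, $gg^{\mathsf T}$ has $d-1$ eigenvalues $T^2[1+O(\ell/T)]$. The determinant forces the last one to be $T^{2-2d}[1+O(\ell/T)]$, and its eigenvector is within $O(\ell/T)$ of $e_d$.

Choose a rotation $\rho=1+O(\ell/T)$ taking $e_d$ to this eigenvector. Then $\rho^{-1}(gg^{\mathsf T})^{1/2}\rho$ is block diagonal and equals $[1+O(\ell/T)]a_X$. The polar decomposition of $g$ gives $g=[1+O(\ell/T)]a_Xk$, which proves Eq. (3).

For a ball, an optimal lattice can be rotated so that one of its lattice planes is horizontal. Thus $\ell=O(1)$, and the second bound in Eq. (2) follows. The same holds for any body that has an optimal lattice with a horizontal lattice plane.

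For a general optimal $L$ and large $\ell$, pick $v_i=\ell e_i+O(1)$ in $L$ for $i<d$. Let $V$ have columns $v_1/\ell,\dots,v_{d-1}/\ell,ce_d$, with $c$ fixed by $\det V=1$. Then $V=1+O(1/\ell)$, and Eq. (3) applies to $V^{-1}L$. The total error is $O(1/\ell+\ell/T)$, and $\ell=T^{1/2}$ gives the first bound. Finally, for $X<1$ we apply the same construction to $\Lambda^*$, $L^*$ and $1/X$, and take duals. This completes the proof of Eq. (2).

We now specialize to spheroids in three dimensions, where we need to know how much density a distortion of the fcc lattice costs. Describe a lattice packing of spheres by its Gram matrix $Q$, scaled to have minimum $2$ on $\mathbb Z^3\setminus0$. Its relative deficit $\Delta$ is given by $\det Q=4(1-\Delta)^{-2}$.

Let $\mathcal F$ be the lattice of integer vectors with even coordinate sum, which has cell volume $2$. An *fcc basis* is a matrix $g$ whose columns form a basis of $\mathcal F$. Its Gram matrix $A=g^{\mathsf T}g$ has determinant $4$ and is *even*, i.e., integral with even diagonal. By Gauss's theorem, $\Delta=0$ exactly when $Q$ is such an $A$. For small $\Delta$, there is an fcc basis with
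$$
Q=g^{\mathsf T}(1+E)g,\qquad |E|\ll\Delta,\qquad \lambda_{\max}(E)-\lambda_{\min}(E)\le6\Delta+O(\Delta^2).\tag{4}
$$

This is a quantitative form of Voronoi's argument [12]. By Mahler's compactness theorem and the uniqueness of the optimum, we can choose $g$ so that $E\to0$ as $\Delta\to0$. For the six pairs $\pm r$ of shortest vectors of $\mathcal F$ we have $r^{\mathsf T}Er\ge0$. Moreover $E=\sum_{\pm r}(r^{\mathsf T}Er)E_r$, where
$$
E_{(1,1,0)}=\frac14\begin{pmatrix}1&1&0\\1&1&0\\0&0&-1\end{pmatrix}
$$
and the other $E_r$ follow by cubic symmetry. Each $E_r$ has eigenvalues $\frac12,0,-\frac14$. Hence $|E|\le2\,\mathrm{tr}E$ and $\lambda_{\max}(E)-\lambda_{\min}(E)\le3\,\mathrm{tr}E$. The determinant gives $\mathrm{tr}E=2\Delta+O(\Delta^2)$, and Eq. (4) follows.

Consider first the sc lattice. Here *$\Delta(X)=0$ if and only if $X=1/2$, and*
$$
\liminf_{X\to\infty}X\,\Delta(X)=\frac13,\qquad
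\liminf_{X\to0}X^{-2/3}\Delta(X)=\frac1{\sqrt[3]{432}} .\tag{5}
$$
By Eq. (1), the admissible matrices $Q$ are exactly those with eigenvalues of the form $\kappa,\kappa,\kappa/X^2$.

If $\Delta=0$, then $Q$ is an even matrix of determinant $4$. A repeated root of a monic integer cubic is an integer, so the spectrum is $(1,1,4)$ or $(2,2,1)$. The second has odd trace and is excluded. The first means $X=1/2$, and it is realized by the fcc Gram matrix with diagonal entries $2$ and off-diagonal entries $1$.

Now let $Y\to\infty$ and take $Q$ optimal. By Eq. (2), $\Delta\to0$, so Eq. (4) applies. By the min–max principle, the ratios of the ordered eigenvalues of $Q$ to those of $A$ lie between $1+\lambda_{\min}(E)$ and $1+\lambda_{\max}(E)$. Let $1+\eta\ge1$ be the ratio of the two eigenvalues of $A$ that correspond to $\kappa$. Then
$$
\Delta\ge[1-o(1)]\,\eta/6.\tag{6}
$$

Integrality keeps $\eta$ from being too small. If $t^3-ut^2+vt-w$ has roots $\theta_1\ge\theta_2\ge\theta_3>0$, then
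$$
(\theta_1-\theta_2)^2=D+2u\theta_3-3\theta_3^2,\qquad D=u^2-4v .\tag{7}
$$
If $w$ is fixed and $\theta_1\sim\theta_2\sim m\to\infty$, the last two terms together are asymptotic to $4w/m$. An integer $D$ must then be nonnegative.

For $X\to\infty$ we apply this to $A$, with $w=4$ and $m=(2X)^{2/3}$. We obtain $\eta\ge[4-o(1)]m^{-3/2}=[2-o(1)]/X$. Eq. (6) gives the first lower bound in Eq. (5).

For $X\to0$ we apply it to the integer matrix $4A^{-1}$, with $m=(4/X)^{2/3}$. If $A$ has characteristic polynomial $t^3-at^2+bt-4$, then that of $4A^{-1}$ is $t^3-bt^2+4at-16$. Thus $D=b^2-16a$, which is congruent to $0$, $1$, $4$ or $9$ modulo $16$. We show that the values $D=0$ and $D=1$ cannot occur.

The principal $2\times2$ minors of $A$ give $b\equiv-\sum_{i<j}A_{ij}^2\pmod 4$. If $D=0$, then $4$ divides $b$, so all entries of $A$ are even. This contradicts $\det A=4$.

If $D=1$, the roots of $t^2-bt+4a$ are consecutive positive integers. Since $a$ is even, one of them, $j$, is divisible by $8$. From $\det(4A^{-1}-j)=16$ it follows that the integer matrix $W=1-(j/4)A$ has determinant $1$. The largest eigenvalue of $A$ exceeds $1$, so $W$ has a negative eigenvalue, and hence exactly two. Therefore $\tilde A=AW$ is an even symmetric matrix of determinant $4$ and signature $-1$. It satisfies
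$$
\tilde A\mathbb Z^3=A\mathbb Z^3,\qquad \tilde A^{-1}-A^{-1}=(j/4)W^{-1}\in2\,\mathbb Z^{3\times3}.
$$
Milgram's formula [13] states that a nonsingular even symmetric matrix $C$ of signature $\sigma$ obeys
$$
\sum_{x\in\mathbb Z^3/C\mathbb Z^3}e^{i\pi x^{\mathsf T}C^{-1}x}=|\det C|^{1/2}e^{i\pi\sigma/4}.
$$
The left-hand sides for $A$ and $\tilde A$ coincide, but the signatures $3$ and $-1$ differ modulo $8$. This is a contradiction.

Consequently $D\ge4$ and $\eta\ge[2-o(1)]/m$. Eq. (6) now gives $\Delta\ge[1-o(1)](X/4)^{2/3}/3$, which is the second lower bound in Eq. (5).

To attain these bounds, we need fcc bases for which Eq. (6) is sharp. Suppose that, along a sequence, $gg^{\mathsf T}$ has two eigenvalues with ratio $1+\eta\to1$. Suppose also that the unit eigenvector $f_+$ of the larger one tends to $e_3$, and that the unit eigenvector $f_-$ of the smaller one tends to $f=(1,1,0)/\sqrt2$. Put
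$$
E=\frac{\eta}{3+\eta}\left(2f_-f_-^{\mathsf T}-f_+f_+^{\mathsf T}\right).
$$
Then $g^{\mathsf T}(1+E)g$ has an exactly double eigenvalue, so it describes a spheroid. Since $E/\eta\to\frac43E_{(1,1,0)}$, its minimum is at least $2-o(\eta)$ and its determinant is $4[1+\eta/3+o(\eta)]$. Its deficit is therefore at most $\eta/6+o(\eta)$.

In the prolate case, let $(x,y)$ run through the positive solutions of the Pell equation $x^2-2y^2=-1$. Both numbers are odd. With $n=4xy+1$, take
$$
g=\begin{pmatrix}x-n&-n&y-2\\-n&-x-n&-y-2\\y-2&-y-2&2n\end{pmatrix}.\tag{8}
$$
The column sums are even and $\det g=n(4y^2-2x^2)-8xy=2$, so $g$ is an fcc basis. It is symmetric and traceless, with characteristic polynomial $t^3-mt-2$, where $m=\frac12\mathrm{tr}\,g^2$. Its large eigenvalues are $\pm\sqrt m+[1+o(1)]/m$. Since $g/(2n)\to e_3e_3^{\mathsf T}-ff^{\mathsf T}$, their eigenvectors have the required limits. We get $\eta\sim4m^{-3/2}$ and $X\sim m^{3/2}/2$, so $\Delta\le[1+o(1)]/(3X)$.

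In the oblate case, take $g=2B^{-\mathsf T}$, where, for integers $n\to\infty$,
$$
B=\begin{pmatrix}2n+1&2n-1&0\\2n+1&2n-1&-2\\1&1&4n\end{pmatrix}.\tag{9}
$$
The entries of each column have equal parity and $\det B=4$. Thus $B$ is a basis of $2\mathcal F^*$, and $g$ is an fcc basis. In the frame $f,\ e_3,\ (1,-1,0)/\sqrt2$,
$$
BB^{\mathsf T}=\begin{pmatrix}16n^2+6&0&-2\\0&16n^2+2&4\sqrt2\,n\\-2&4\sqrt2\,n&2\end{pmatrix}.
$$
The lower $2\times2$ block has trace $16n^2+4$ and determinant $4$. After it is diagonalized, $f$ couples to its large eigenvalue by $O(1/n)$, and to its small one by $O(1)$ across a gap of order $n^2$.

The large eigenvalues of $BB^{\mathsf T}$ are therefore $16n^2+6+o(1)$ and $16n^2+4+o(1)$, with eigenvectors tending to $f$ and $e_3$. Their order is reversed in $gg^{\mathsf T}=4(BB^{\mathsf T})^{-1}$, as required. Here $\eta\sim2/m$ with $m=16n^2\sim(4/X)^{2/3}$. This completes the proof of Eq. (5).

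The high prolate peaks are exceptional. For $X\to\infty$, Eq. (4) shows that the integer $\frac12\mathrm{tr}A$ equals $(2X)^{2/3}[1+O(\Delta)]+O(X^{-4/3})$. Hence, for some $c>0$,
$$
X^{2/3}\Delta(X)\ge c\,\mathrm{dist}\big((2X)^{2/3},\mathbb Z\big)-O(X^{-4/3}).\tag{10}
$$
Together with Eq. (5), this proves that $\varphi_3$ has infinitely many local maxima and minima. It also shows that, at either end, no exponent above $2/3$ is possible in Eq. (2) for the sc lattice.

Finally, we show that $2/3$ is the true exponent on a typical lattice. Let $G=\mathrm{SL}_3(\mathbb R)$ and $K=\mathrm{SO}(3)$. Let $L_0$ be the fcc lattice of unit cell volume and $\Gamma\subset G$ its stabilizer. We draw $\Lambda=gL_0$ from the invariant probability measure on $G/\Gamma$. Then, *for $Y\ge2$ and $0<\varepsilon<1$, the deficit of spheroids satisfies*
$$
\mathbb P(\Delta\le\varepsilon)\ll Y^2\varepsilon^3,\qquad
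\mathbb P(\Delta>\varepsilon)\ll Y^{-1+\delta}\varepsilon^{-3/2}.\tag{11}
$$
Both bounds change from small to trivial at $\varepsilon=Y^{-2/3+o(1)}$.

The first is a volume estimate, for which we may take $\varepsilon$ small. If $\Delta\le\varepsilon$, Eq. (4) gives $\Lambda=gL_0$, where the logarithms $H_i$ of the singular values of $g$ are within $O(\varepsilon)$ of those of $a_X^{-1}$. These $H_i$ fill an area $O(\varepsilon^2)$. On this area the Haar density $\prod_{i<j}|\sinh(H_i-H_j)|$ is $O(\varepsilon Y^2)$.

For the second bound we recall the standard harmonic analysis on $G$ [14]. For $\lambda\in\mathbb C^3$ with zero sum, the spherical function is
$$
\Phi_\lambda(g)=\big\langle P_1^{(\lambda_1-\lambda_2-1)/2}P_2^{(\lambda_2-\lambda_3-1)/2}\big\rangle .\tag{12}
$$
Here $P_j$ is the leading $j\times j$ minor of $k^{\mathsf T}g^{\mathsf T}gk$, and the average is over $k\in K$. A smooth, compactly supported, bi-$K$-invariant function $\chi$ has the transform $\hat\chi(\lambda)=\int\chi\,\Phi_\lambda\,dg$, which turns convolutions into products. The inversion formula is
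$$
\chi(g)=\mathrm{const}\int\hat\chi(it)\,\Phi_{-it}(g)\,\varpi(t)\,dt,\qquad
\varpi(t)=\prod_{i<j}(t_i-t_j)\tanh\frac{\pi(t_i-t_j)}2 ,\tag{13}
$$
and $\varpi$ is also the Plancherel density. By the Paley–Wiener theorem, a symmetric entire function bounded by $C_n(1+|\lambda|)^{-n}e^{r|\mathrm{Re}\lambda|}$ for every $n$ is the transform of such a $\chi$, supported in $|H|\le r$.

The spectral decomposition of $L^2(G/\Gamma)$ [15] gives the pre-trace formula
$$
\sum_{\gamma\in\Gamma}\chi(\gamma)=\int\hat\chi\,d\mu ,\tag{14}
$$
where $\mu$ is a positive measure on the spherical unitary dual of $G$. Up to permutations, this dual consists of three parts [16]:

- the trivial point $(1,0,-1)$, which has $\mu$-mass one;
- the tempered points $\lambda=it$, with $t$ real, for which we set $\beta=0$;
- the exceptional points $\lambda=(i\tau+\beta,\,i\tau-\beta,\,-2i\tau)$, with $\tau$ real and $0<\beta\le\frac12$.

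We need three estimates. Let $w(z)$ be the two-sided Laplace transform of the self-convolution of a sufficiently narrow, smooth, even probability density. Then $w$ is even and decays rapidly in vertical strips. It is nonnegative on the imaginary axis, at least $1$ on the real axis, and close to $1$ for $|z|\le2$.

The first estimate is the usual local bound (cf. Ref. [17]),
$$
\mu\{\lambda:|\mathrm{Im}\lambda-t|\le1\}\ll\prod_{i<j}(1+|t_i-t_j|).\tag{15}
$$
To see it, take $\hat\chi(\lambda)=\sum_{\pi\in S_3}\prod_jw(\lambda_{\pi(j)}-it_j)$. For $|\mathrm{Re}\,z|\le1$, the value $w(z)$ is uniformly close to $w(i\,\mathrm{Im}\,z)\ge0$, so $|\hat\chi|\ge\frac12$ on the set in question. The support of $\chi$ is bounded independently of $t$. Applying Eq. (14) to the convolution of $\chi$ with its adjoint gives $\int|\hat\chi|^2d\mu\ll\int|\chi|^2dg$. The Plancherel formula then yields Eq. (15).

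The second estimate is that, for nontrivial unitary $\lambda$ with $t=\mathrm{Im}\lambda$,
$$
|\Phi_\lambda(a_X)|^2\ll Y^{-2+2\beta+\delta}\sum_i\prod_{j\ne i}(1+|t_i-t_j|)^{-1}.\tag{16}
$$
Inversion of $a_X$ conjugates $\Phi_\lambda(a_X)$, so we may take $X=1/Y$. With $P_0=1$, Eq. (12) is the average of $\prod_{j=1}^3(P_j/P_{j-1})^{(\lambda_j+j-2)/2}$, an expression unchanged by rescaling $g$. We may thus use $P_j=1+(Y^2-1)(\omega_1^2+\dots+\omega_j^2)$, with $\omega$ uniform on the unit sphere.

The squares $\omega_j^2$ have density $(2\pi|\omega_1\omega_2\omega_3|)^{-1}$ on the simplex. Substituting $P_j/P_{j-1}=e^{2r_j}$ turns the average into a convolution,
$$
\Phi_\lambda(a_{1/Y})=\frac{2}{\pi\sqrt{Y^2-1}}\,(q_{\lambda_1}*q_{\lambda_2}*q_{\lambda_3})(\log Y),\qquad
q_\nu(r)=\frac{e^{\nu r}\,\mathbf 1_{r>0}}{\sqrt{1-e^{-2r}}}.
$$
The Laplace transform of $q_\nu$ is $J(z-\nu)$, where $J(z)=\frac{\sqrt\pi}2\,\Gamma(\frac z2)/\Gamma(\frac{z+1}2)$ and $\Gamma(\cdot)$ is Euler's function. For $1/\log Y\le\mathrm{Re}\,z\le3$, Stirling's formula gives $J(z)\ll(1+|z|)^{-1/2}$ and $J'(z)\ll(1+|z|)^{-3/2}$, up to powers of $\log Y$.

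Invert the transform along $z=\beta+1/\log Y+i\xi$ and integrate by parts once. Where $t_i$ is the nearest of the three $t_j$ to $\xi$, we have $|\xi-t_j|\ge|t_i-t_j|/2$. There the integrand is
$$
\ll Y^{\beta+\delta/2}(1+|\xi-t_i|)^{-3/2}\prod_{j\ne i}(1+|t_i-t_j|)^{-1/2}.
$$
Integration over $\xi$ proves Eq. (16).

The third estimate replaces the Ramanujan conjecture. It is a density bound in the spirit of Sarnak and Xue [18], taken at the single point $L_0$. For $R\ge2$,
$$
\int_{\text{exceptional},\ |\tau|\le R}R^{\beta}\,d\mu\ll R^{3+\delta}.\tag{17}
$$
We use Eq. (14) with
$$
\hat\chi(\lambda)=\sum_{\text{cyclic}}u\Big(\frac{\lambda_1-\lambda_2}2\Big)\,w\Big(\frac{\lambda_3}R\Big),\qquad u(z)=w(z)\,(2+R^z+R^{-z}).
$$
This is nonnegative at the trivial and the tempered points. At an exceptional point the displayed term is nonnegative, and it is at least $R^\beta/2$ if $|\tau|\le R$. The other two terms are $O(R^{1/4}(1+|\tau|)^{-4})$, so by Eq. (15) they contribute $O(R^{1/4})$. It thus suffices to prove $\sum_\gamma|\chi(\gamma)|\ll R^{3+\delta}$.

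Let $x_1\ge x_2\ge x_3$ be the eigenvalues of $\gamma^{\mathsf T}\gamma$, and put $s=(x_1/x_3)^{1/2}$. The support of $\chi$ lies in $|H|\le(\log R)/\sqrt2+O(1)$, where $s\ll R$.

In Eq. (13) the three cyclic terms contribute equally. Write $t=(\tau+\nu,\tau-\nu,-2\tau)$ and insert Eq. (12). We have $|u(i\nu)|\le4w(i\nu)$, and $|\partial_\tau^j\varpi|\ll(1+|\nu|)^3(1+|\tau|)^{2-j}$ for $j\le2$. The oscillating factor in $\tau$ is $P_2^{-3i\tau/2}$, so two integrations by parts give
$$
|\chi(\gamma)|\ll R^3\big\langle(P_1P_2)^{-1/2}(1+R|\log P_2|)^{-2}\big\rangle.\tag{18}
$$
The finitely many $\gamma\in K$ contribute $O(R^3)$. For all other $\gamma$, discreteness gives $l_1+l_2\ge c_0>0$, where $l_j=\log(x_j/x_{j+1})$. In estimating the average we may assume, by continuity, that the $x_j$ are distinct.

Let $y_1\ge y_2$ be the eigenvalues of $\gamma^{\mathsf T}\gamma$ restricted to the plane $\omega^\perp$, where $\omega=ke_3$. Then $P_2=y_1y_2$. Averaging $P_1^{-1/2}$ over rotations within this plane gives $O(y_1^{-1/2}\log 2s)$. The $y_j$ are the classical elliptic coordinates on the sphere,
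$$
\omega_i^2=\frac{(x_i-y_1)(x_i-y_2)}{\prod_{l\ne i}(x_i-x_l)},
$$
with $\omega_i$ taken in the eigenbasis of $\gamma^{\mathsf T}\gamma$. Their density on $x_1>y_1>x_2>y_2>x_3$ is $\frac1{2\pi}(y_1-y_2)\prod_{i,j}|x_i-y_j|^{-1/2}$.

Pass to the variables $\log y_j$, and use $x_1x_2x_3=1$ together with $(1-y_2/y_1)^2\le(1-x_3/y_1)(1-y_2/x_1)$. The average in Eq. (18) is then
$$
\ll\frac{\log 2s}{s}\int\frac{(\zeta_1*\zeta_2)(v)}{(1+R|v|)^2}\,dv,\qquad
\zeta_j(v)=\frac{\mathbf 1_{x_{j+1}<e^v<x_j}}{\sqrt{(1-e^v/x_j)(1-x_{j+1}e^{-v})}}.\tag{19}
$$
Note that $\int\zeta_j\ll1+l_j\ll\log R$. There are two cases.

If both $l_j\ge c_0/10$, then $\zeta_j$ has $L^q$ norm $O(\log R)$ for each fixed $1\le q<2$. By Young's inequality, $\zeta_1*\zeta_2$ has $L^{r}$ norm $O(\log^2R)$ for each fixed finite $r$. By Hölder's inequality, the integral in Eq. (19) is $O(R^{-1+\delta})$.

Otherwise one $l_j$ is below $c_0/10$, say $l_2$, the other case being symmetric. The support of $\zeta_1$ has endpoints $(l_2-l_1)/3$ and $(2l_1+l_2)/3$. If $v_2$ is in the support of $\zeta_2$, then $-v_2$ lies between $(l_1-l_2)/3$ and $(l_1+2l_2)/3$. For $|v|\le c_0/10$, the point $v-v_2$ therefore stays at least $c_0/6$ away from both endpoints, and so $(\zeta_1*\zeta_2)(v)\ll1$. The remaining $v$ contribute $O(R^{-2}\log R)$, and the integral is again $O(R^{-1+\delta})$.

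Hence $|\chi(\gamma)|\ll R^{2+\delta}/s$ for $\gamma\notin K$, after renaming $\delta$. Small neighborhoods of the points of $\Gamma$ are disjoint and the Haar density is $O(s^2)$, so there are $O(S^2\log^2 2S)$ elements with $s\le S$. Summing dyadically over $s\ll R$ proves Eq. (17).

We can now finish the proof of Eq. (11). We may assume $\varepsilon\ge Y^{-2/3}$, since the bound is trivial otherwise. Let $\psi$ be a smooth bi-$K$-invariant probability density, obtained by shrinking a fixed bump to $|H|\le c\varepsilon$ with $c$ small. Repeated application of the Laplacian gives $|\hat\psi(\lambda)|\ll(1+\varepsilon|\lambda|)^{-10}$ on the unitary dual.

Let $\Psi$ be the convolution of the uniform probability measure on $Ka_X^{-1}K$ with $\psi$, and put $F(gL_0)=\sum_\gamma\Psi(g\gamma)$. If $F(\Lambda)>0$, then $a_Xk\Lambda=hL_0$ for some $k$ and some $h$ in the support of $\psi$, and so $\Delta\le\varepsilon$. The mean of $F$ is one. Unfolding $F^2$, Eq. (14) and Chebyshev's inequality give
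$$
\mathbb P(\Delta>\varepsilon)\le\mathrm{Var}\,F=\int_{\text{nontrivial}}|\Phi_\lambda(a_X)|^2\,|\hat\psi(\lambda)|^2\,d\mu .
$$

By Eqs. (15) and (16), a unit cell at $t$ in the tempered plane contributes $\ll Y^{-2+\delta}(1+|t|)(1+\varepsilon|t|)^{-20}$. These contributions add up to $O(Y^{-2+\delta}\varepsilon^{-3})$.

Split the exceptional points into the piece $|\tau|\le2$ and dyadic shells $R/2<|\tau|\le R$. Since $\beta\le\frac12$, we have $Y^{2\beta}\le R^\beta(1+Y/\sqrt R)$. By Eqs. (16) and (17), each piece contributes
$$
\ll Y^{-2+\delta}R^{-1}\,(1+Y/\sqrt R)\,R^{3+\delta}\,(1+\varepsilon R)^{-20}.
$$
The sum over $R$ is $\ll(Y/\varepsilon)^{\delta}(Y^{-2}\varepsilon^{-2}+Y^{-1}\varepsilon^{-3/2})$. For $\varepsilon\ge Y^{-2/3}$, all three terms are $O(Y^{-1+2\delta}\varepsilon^{-3/2})$. As $\delta$ is arbitrary, this proves Eq. (11).

Two consequences hold for *almost every fixed lattice*. First,
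$$
Y^{-2/3-\delta}\le\Delta(X)\le Y^{-2/3+\delta}\tag{20}
$$
outside a set of $Y$ of density zero. Indeed, by Eq. (11) the expected fraction of exceptions in $[2^j,2^{j+1}]$ is $O(2^{-j\delta})$, which is summable.

Second, $\Delta(X)\ll Y^{-2/5+\delta}$ for all $X$, with no exceptions. To see this, cover $[2^j,2^{j+1}]$ by a grid of relative spacing $\varepsilon=2^{-j(2/5-\delta)}$. The probability that $\Delta>\varepsilon$ somewhere on this grid is $O(2^{-j(1-\delta)}\varepsilon^{-5/2})$, which is again summable. The Borel–Cantelli lemma and the Lipschitz property of $\Delta$ give the claim.

In summary, the frustration caused by a fixed lattice disappears for every convex body as it becomes long or flat, and it does so at least as fast as a power of the aspect ratio. For spheroids in three dimensions the typical power is exactly $2/3$. On the sc lattice the two limits differ. Prolate spheroids come within $1/(3X)$ of close packing at special aspect ratios, whereas a congruence and a signature obstruction keep oblate ones at a distance of order $X^{2/3}$ or more.

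We have not shown that the exponents in Eq. (2) are optimal. For spheroids on the sc lattice, the best exponent valid for all $X$ lies between $1/3$ and $2/3$, by Eqs. (2) and (10). In view of Eq. (20) we expect the value $2/3$, but this remains open.

---

[1] J. H. Conway and N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, 3rd ed. (Springer, 1999).

[2] T. C. Hales, Ann. Math. **162**, 1065 (2005).

[3] A. Donev, F. H. Stillinger, P. M. Chaikin, and S. Torquato, Phys. Rev. Lett. **92**, 255506 (2004).

[4] T. Ras, R. Schilling, and M. Weigel, *Regular packings on periodic lattices*, arXiv:1110.4775.

[5] W. Duke, Z. Rudnick, and P. Sarnak, Duke Math. J. **71**, 143 (1993); A. Eskin and C. McMullen, *ibid.* **71**, 181 (1993).

[6] D. Y. Kleinbock and G. A. Margulis, arXiv:math/0702433.

[7] N. J. A. Sloane, V. A. Vaishampayan, and S. I. R. Costa, Discrete Comput. Geom. **46**, 472 (2011).

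[8] A. Campello, J. Strapasson, and S. Costa, *On projections of arbitrary lattices*, arXiv:1205.0910.

[9] A. Ghosh, A. Gorodnik, and A. Nevo, arXiv:1407.2824.

[10] S. Jana and A. Kamber, *Optimal Diophantine exponents for SL(n)*, arXiv:2211.05106.

[11] J. W. S. Cassels, *An Introduction to the Geometry of Numbers* (Springer, 1997), Chap. V.

[12] J. Martinet, *Perfect Lattices in Euclidean Spaces* (Springer, 2003), Chap. 3.

[13] J. Milnor and D. Husemoller, *Symmetric Bilinear Forms* (Springer, 1973), Appendix 4.

[14] S. Helgason, *Groups and Geometric Analysis* (Academic Press, 1984), Chap. IV.

[15] R. P. Langlands, *On the Functional Equations Satisfied by Eisenstein Series* (Springer, 1976).

[16] D. A. Vogan, Invent. Math. **83**, 449 (1986).

[17] J. J. Duistermaat, J. A. C. Kolk, and V. S. Varadarajan, Invent. Math. **52**, 27 (1979).

[18] P. Sarnak and X. Xue, Duke Math. J. **64**, 207 (1991).
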